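\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,textwidth=6.5in,textheight=9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Horseshoes and topological entropy for all symmetric lemon billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the billiard map $F_b$ on the lemon table $\cQ(b)$, the intersection of two unit disks whose centers are $b$ apart. We prove that $F_b$ has a horseshoe for every $b\in(0,2)$, and that its topological entropy is at least $c\sqrt{b(2-b)}$ for an absolute constant $c>0$. This confirms a conjecture of Jin and Zhang. The order of the bound is sharp as $b\to0$.
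\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth surface map, positive topological entropy amounts to the presence of a horseshoe \cite{Kat80}. Generic smooth convex billiards have this property \cite{XZ14,BD24}, while polygonal billiards do not \cite{Kat87}. Neither fact decides the question for a given table with curved sides and corners. In this paper we decide it for the symmetric lemons.

For $0<b<2$, let $\cQ(b)$ be the intersection of two unit disks whose centers are $b$ apart, and let $F_b$ be its billiard map. These tables appear in the work of Heller and Tomsovic \cite{HT93}. On the basis of the numerical study \cite{CMZZ}, Jin and Zhang proposed the following.

\begin{conjecture}[{\cite[Conjecture 1.1]{JZ}}]\label{con}
The map $F_b$ has positive topological entropy for every $b\in(0,2)$.
\end{conjecture}

They proved it for $b$ in an interval $(1.5,1.5+\delta_0)$, apart from a possible discrete subset, by showing that the separatrices of an orbit of period $6$ cross \cite[Theorem 1.2]{JZ}. To our knowledge this is the best previous result. Suitable asymmetric lemons are known to be hyperbolic \cite{BZZ,JZ21} and even ergodic \cite{FH26}. Those results do not cover $\cQ(b)$, whose orbit of period $2$ is elliptic for $b\ne1$.

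We prove the whole conjecture, with a uniform bound.

\begin{theorem}\label{thm.main}
For every $b\in(0,2)$, the map $F_b$ has a horseshoe whose orbits stay away from the corners and from tangential reflections. Moreover, there is an absolute constant $c>0$ such that
\[
h_{top}(F_b)\ge c\sqrt{b(2-b)}\qquad\text{for all }b\in(0,2).
\]
\end{theorem}

In particular, every symmetric lemon billiard has transverse homoclinic points and exponentially many hyperbolic periodic orbits.

The proof is organized by the corner angle $2\alpha$, where $\cos\alpha=b/2$. Set
\begin{equation}\label{eq.kappa}
m=\Big\lfloor\frac{\pi}{2\alpha}\Big\rfloor+1\ge2,\qquad \kappa=\pi-2(m-1)\alpha\in[0,2\alpha).
\end{equation}
We call the corner \emph{resonant} if $\kappa=0$, that is, if its angle is one of $\pi/2,\pi/3,\pi/4,\dots$. For all other corners our bound is explicit.

\begin{theorem}\label{thm.exp}
\begin{enumerate}
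\item If $\kappa>0$, then $\displaystyle h_{top}(F_b)\ge\frac{\log2}{5+\pi/\alpha+\sqrt{3\alpha/\kappa}}$.
\item If $b\le\sqrt2$, then $h_{top}(F_b)\le12\sqrt b$.
\end{enumerate}
\end{theorem}

Thus $h_{top}(F_b)$ has order exactly $\sqrt b$ as $b\to0$. We do not determine its order as $b\to2$, and we make no claim about the metric entropy or about the particular separatrices studied in \cite{JZ}.

Our orbits travel back and forth between the two corners. Near each corner they turn around in $m$ reflections. Between turns they either slide along one arc or cross the table along a single chord, and the symbols of the horseshoe record these choices. The main point is that two facts about a turn suffice, and neither depends on $m$. The first is an exact identity for its angles. The second is an inequality obtained by unfolding the turn into a convex polygon. They reduce all nonresonant tables to a few elementary inequalities in the single number $\kappa/\alpha$. At a resonant corner the sliding orbits have a scaling limit, a cubic H\'enon map, to which a theorem of Ushiki applies.

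Coding orbits by their numbers of sliding reflections was used by Clarke and Ram\'irez-Ros \cite{CR24} for circular polygons. Their tables are $C^1$, and their mechanism, a jump of the curvature, is absent here. Our fixed point argument is the Poincar\'e--Miranda argument that underlies covering relations \cite{ZG04}.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec.pre} recalls the results we quote. Section~\ref{sec.turn} studies turns, and Section~\ref{sec.glue} gives a criterion for joining them into orbits. We apply it to nonresonant corners in Section~\ref{sec.nonres}. Section~\ref{sec.res} treats resonant and nearly resonant corners. The proofs of both theorems are completed in Section~\ref{sec.final}.

\section{Preliminaries}\label{sec.pre}

\subsection{Horseshoes and topological entropy}
A \emph{horseshoe} is a locally maximal hyperbolic set on which the map is conjugate to a transitive subshift of finite type with positive entropy. Horseshoes persist, with the same entropy, under $C^1$-small perturbations.

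\begin{proposition}[{\cite{Kat80}, \cite[Theorem S.5.9]{KH95}}]\label{pro.katok}
Let $f$ be a smooth surface diffeomorphism and let $\Omega$ be a compact invariant set with $h_{top}(f|_\Omega)>0$. Then every neighborhood of $\Omega$ contains a horseshoe.
\end{proposition}

This is usually stated for compact surfaces, but only a neighborhood of $\Omega$ is involved. For billiards one may round off the corners to return to that setting.

\begin{proposition}[{\cite[Theorem 2.1]{BW95}}]\label{pro.BW}
If a stable and an unstable branch of a hyperbolic fixed point of a surface diffeomorphism cross topologically, then the diffeomorphism has a compact invariant set of positive entropy.
\end{proposition}

\begin{proposition}[\cite{Ush80}]\label{pro.ush}
Let $p\ne q$ be saddle fixed points of a diffeomorphism of $\bR^2$ that extends to a biholomorphism of $\bC^2$. Then $W^s(p)$ and $W^u(q)$ have no arc in common.
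\end{proposition}

Ushiki's argument is short. The complexified manifolds are injectively immersed copies of $\bC$. If they shared an open piece, they would glue to a connected Riemann surface properly containing $\bC$. This would be a sphere with a nonconstant holomorphic map to $\bC^2$, which is impossible.

\subsection{Lemon billiards}
The boundary of $\cQ(b)$ consists of two arcs of length $2\alpha$ meeting at corners $A$ and $B$. We draw $AB$ vertically, with $A$ on top. The table is symmetric about $AB$ and about the horizontal axis.

Let $M_b$ be the set of unit vectors that are based on the open arcs and point strictly inward. A \emph{regular set} is a compact $F_b$-invariant subset of $M_b$. The map $F_b$ is analytic near every regular set. Since $F_b$ has singularities, we define
\[
h_{top}(F_b)=\sup\{h_{top}(F_b|_\Omega):\Omega\text{ is a regular set}\}.
\]
Our lower bounds therefore hold for any notion of topological entropy that dominates the entropy of regular sets.

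\section{Trajectories turning near a corner}\label{sec.turn}

Let $P$ be a point of an open arc. Its \emph{depth} $\delta\in(0,2\alpha)$ is the arc length from $P$ to $A$. The tangent at $P$, oriented toward $A$, is turned from the upward vertical by $\alpha-\delta$ toward the other arc. The segment $PA$ is turned by a further $\delta/2$ and has length $2\sin(\delta/2)$.

Suppose a trajectory reflects at $P$ and makes the angle $u\in(0,\pi)$ with this tangent. The outgoing and incoming rays then make the angles $u-\delta+\alpha$ and $u+\delta-\alpha$ with the upward vertical. Their signed distances from $A$ are
\[
2\sin\tfrac\delta2\sin(u-\tfrac\delta2)=\cos(u-\delta)-\cos u,\qquad
2\sin\tfrac\delta2\sin(u+\tfrac\delta2)=\cos u-\cos(u+\delta).
\]
Hence reflections $(\delta_i,u_i)$ and $(\delta_{i+1},u_{i+1})$ on opposite arcs are consecutive on an orbit if and only if
\begin{equation}\label{eq.step}
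\begin{gathered}
u_{i+1}+\delta_{i+1}=u_i-\delta_i+2\alpha,\\
\cos u_{i+1}-\cos(u_{i+1}+\delta_{i+1})=\cos(u_i-\delta_i)-\cos u_i.
\end{gathered}
\end{equation}

\begin{definition}
A \emph{turn} at $A$ is an orbit segment with $m$ reflections $P_1,\dots,P_m$ on alternating arcs. Its \emph{entry} and \emph{exit angles} are $u=u_1$ and $u'=\pi-u_m$. Its \emph{entry} and \emph{exit depths} are $\delta=\delta_1$ and $\delta'=\delta_m$. We put
\[
\Phi=2\sum_{1<i<m}\delta_i,\qquad S=u+u'-\kappa.
\]
Turns at $B$ are defined symmetrically.
\end{definition}

Time reversal exchanges $(u,\delta)$ with $(u',\delta')$. Summing the first equation of \eqref{eq.step} gives the identity
\begin{equation}\label{eq.sum}
S=\delta+\delta'+\Phi.
\end{equation}

\subsection{The depths of a turn}
The next lemma bounds the share of $S$ that can go to one end. For $\kappa>0$ put
\[
\beta(u,u')=\frac{u+u'-\kappa}{2}\Big(1+\frac{(u'-u)_+}{\kappa}\Big).
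\]
This is increasing in $u'$ when $u+u'\ge\kappa$.

\begin{lemma}\label{lem.depth}
If a turn satisfies $S\le2\kappa$, then $\delta\le\beta(u,u')$ and $\delta'\le\beta(u',u)$.
\end{lemma}

\begin{proof}
By time reversal it suffices to bound $\delta$. If $\delta\le\delta'$, then $\delta\le S/2$ by \eqref{eq.sum}. So assume that $t=(\delta-\delta')/(\delta+\delta')>0$.

The triangle $AP_iP_{i+1}$ has the angles $2\alpha-(\delta_i+\delta_{i+1})/2$ at $A$, $u_i-\delta_i/2$ at $P_i$, and $\pi-u_{i+1}-\delta_{i+1}/2$ at $P_{i+1}$. Unfold these $m-1$ triangles, placing them side by side around $A$. The resulting polygon $AP_1\dots P_m$ has the angles
\[
\pi-\kappa-\tfrac S2\ \text{ at }A,\qquad \pi-\delta_i\ \text{ at }P_i\ (1<i<m),
\]
\[
p=u-\tfrac\delta2\ \text{ at }P_1,\qquad p'=u'-\tfrac{\delta'}2\ \text{ at }P_m.
\]
It is therefore convex. Let $q\le p$ and $q'\le p'$ be the angles at $P_1$ and $P_m$ of the triangle $AP_1P_m$ in this polygon. We have $q+q'=\kappa+S/2$ and $p+p'=q+q'+\Phi/2$. In particular $p\le q+\Phi/2$.

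Put $s=(\delta+\delta')/4$ and $Q=(q+q')/2=s+\kappa/2+\Phi/4<\pi/2$. The sides $AP_1$ and $AP_m$ have lengths $2\sin(\delta/2)$ and $2\sin(\delta'/2)$, so the law of tangents gives
\[
\tan\frac{q'-q}2=\frac{\tan Q}{\tan s}\,\tan(ts).
\]
For $C\ge1$ the function $y\mapsto\arctan(C\tan y)$ is concave on $[0,\pi/2)$. Hence $q'-q\ge2tQ=(\delta-\delta')/2+t(\kappa+\Phi/2)$, and
\[
u'-u=p'-p-\frac{\delta-\delta'}2\ge t\Big(\kappa+\frac\Phi2\Big)-\frac\Phi2.
\]
Write $\Delta=(u'-u)_+$ and $z=\Phi/\kappa$. Since $S\le 2\kappa$, we have $S-\Phi\le S(1-z/2)$. Therefore
\[
\delta=\frac{(S-\Phi)(1+t)}2\le\frac{(S-\Phi)(\kappa+\Delta+\Phi)}{2\kappa+\Phi}
\le\frac{S(\kappa+\Delta)}{2\kappa}\cdot\frac{(1-z/2)(1+z)}{1+z/2}.
\]
The last factor is at most $1$.
\end{proof}

\subsection{Formal turns}
Not every pair $(u,\delta)$ starts a turn. To use a fixed point theorem, we extend the exit data continuously by truncating \eqref{eq.step}.

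Given $0<u\le2\alpha$ and $0\le\delta\le2\alpha$, start from $(u_1,\delta_1)=(u,\delta)$. For $1\le i<m$ define
\begin{gather*}
x_i=u_i-\delta_i+2\alpha,\qquad D_i=\big(\cos(u_i-\delta_i)-\cos u_i\big)_+,\\
\tilde\delta_{i+1}=x_i-\arccos\big(\min\{1,\cos x_i+D_i\}\big).
\end{gather*}
Then set $\delta_{i+1}=\min\{\alpha,\tilde\delta_{i+1}\}$ if $i+1<m$, set $\delta_m=\tilde\delta_m$, and put $u_{i+1}=x_i-\delta_{i+1}$. We call the result a \emph{formal turn}. Its exit data
\[
U(u,\delta)=\pi-u_m,\qquad V(u,\delta)=\delta_m
\]
are continuous. Since $x_{i+1}=x_i+2\alpha-2\delta_{i+1}$, we have $0<x_1\le x_2\le\dots\le x_{m-1}$. Hence all $\delta_i$ are nonnegative. The identity \eqref{eq.sum} holds for formal turns, with $u'=U$ and $\delta'=V$.

\begin{lemma}\label{lem.formal}
\begin{enumerate}
\item $U(u,0)=|\kappa-u|$.
\item If $0<\delta<2u$, $U(u,\delta)\le2\alpha$ and $S<2\alpha$, then the formal turn is a turn.
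\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\delta=0$, then inductively $D_i=0$ and $x_i=u+2i\alpha$. Indeed $x_i\le\pi$ for $i\le m-2$, which gives $\delta_{i+1}=0$. Finally $x_{m-1}=\pi-\kappa+u$, so $u_m=\pi-|\kappa-u|$.

(2) Let $1<i<m$. By \eqref{eq.sum} we have $\delta+2\delta_i<2\alpha$. Thus $\delta_i<\alpha$, and
\[
u_i\ge x_1-\delta_i>2\alpha-\delta/2-\delta_i>\alpha.
\]
Also $u_m=\pi-U>0$. So neither of the two minima in the definition causes a truncation.

Next, $D_1>0$ because $0<\delta<2u$. If $D_i>0$, then $\cos u_{i+1}=\cos x_i+D_i$ gives $u_{i+1}<\pi$ and $\delta_{i+1}>0$. When $i+1<m$, it follows that $D_{i+1}>0$, because $u_{i+1}>\alpha>\delta_{i+1}/2$. Therefore \eqref{eq.step} holds at every step, with all $u_i\in(0,\pi)$ and all $\delta_i\in(0,2\alpha)$.
\end{proof}

\section{Orbits with prescribed passages}\label{sec.glue}

\subsection{Passages between the corners}
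A \emph{passage} joins the last reflection $P'$ of a turn to the first reflection $P$ of a turn at the other corner. Let $(u',\delta')$ be the exit data of the earlier turn, and let $(u,\delta)$ be the entry data of the later one.

A passage of \emph{type $k\ge1$} consists of $k$ chords sliding along one arc. Each chord cuts off an arc of length $2u$. So such a passage joins the two turns if
\begin{equation}\label{eq.slide}
u'=u,\qquad 2ku+\delta'+\delta=2\alpha.
\end{equation}

A passage of \emph{type $0$} is a single chord $P'P$ with endpoints on opposite arcs. Let $X(\delta,\delta')$ be the angle between this chord and the tangent at $P$ pointing to the corner of the later turn. By symmetry, the chord joins the two turns if
\begin{equation}\label{eq.cross}
u=X(\delta,\delta'),\qquad u'=X(\delta',\delta).
\end{equation}

\begin{lemma}\label{lem.cross}
If $\alpha\le\pi/3$ and $0\le\delta,\delta'\le\alpha/3$, then $\alpha-\delta/2\le X(\delta,\delta')\le\alpha+\delta'/2$.
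\end{lemma}

\begin{proof}
When one endpoint is a corner, both endpoints lie on one circle. This gives $X(\delta,0)=\alpha-\delta/2$ and $X(0,\delta')=\alpha+\delta'/2$. Moving one endpoint at a time, we find
\[
\frac{\partial X}{\partial\delta'}=\frac{\sin X(\delta',\delta)}{|PP'|}>0,\qquad
\frac{\partial X}{\partial\delta}=\frac{\sin X(\delta,\delta')}{|PP'|}-1.
\]
The first formula proves the lower bound. The heights of $P$ and $P'$ show that $|PP'|\ge2\sin(2\alpha/3)>\sin(4\alpha/3)$. As $4\alpha/3<\pi/2$, the angle $X$ decreases in $\delta$ as long as $X\le4\alpha/3$. Since $X(0,\delta')<4\alpha/3$, the upper bound follows.
\end{proof}

\subsection{A criterion for positive entropy}
Fix two different words of equal length in the letters $0,1,2,\dots$, and call them \emph{blocks}. Let $\omega=(\omega_j)_{j\in\bZ}$ be any concatenation of blocks. We look for an orbit whose $j$-th passage has type $\omega_j$ and whose $j$-th turn lies between passages $j$ and $j+1$. A passage of type $k$, together with the next turn, accounts for $m+(k-1)_+$ reflections.

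To each $j$ we attach an interval $I_j=[l_j,r_j]\subset(0,2\alpha]$ for the angles of passage $j$. We impose one condition for turns and one for passages.

\begin{enumerate}
\item[(T)] There are continuous functions $0\le\delta_j^-\le\delta_j^+\le2\alpha$ of $(u,u')\in I_j\times I_{j+1}$ such that $U(u,\delta_j^-)\le u'\le U(u,\delta_j^+)$. Moreover, every solution $\delta\in[\delta_j^-,\delta_j^+]$ of $U(u,\delta)=u'$ gives a turn. We call these turns \emph{$j$-admissible}.
\item[(P)] Let $(u',\delta')$ be the exit data of any $(j-1)$-admissible turn, and let $(u,\delta)$ be the entry data of any $j$-admissible turn.
\begin{itemize}
\item If $\omega_j=k\ge1$, then $kr_j\ge\alpha$, and $2kl_j+\delta'+\delta\le2\alpha$ whenever $u'=u=l_j$.
\item If $\omega_j=0$, then $\alpha\le\pi/3$, both depths are at most $\alpha/3$, and $X(\delta,\delta')$ and $X(\delta',\delta)$ belong to $I_j$.
\end{itemize}
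\end{enumerate}
The data $I_j$ and $\delta_j^\pm$ will depend only on the place of $j$ in its block, on that block, and on its two neighbors.

\begin{proposition}\label{pro.glue}
Suppose that {\rm(T)} and {\rm(P)} hold for every concatenation, and that each block accounts for at most $T$ reflections. Then $h_{top}(F_b)\ge(\log2)/T$.
\end{proposition}

\begin{proof}
Fix $\omega$. The unknowns are $u_j\in I_j$, $u_j'\in I_{j+1}$ and $t_j\in[0,1]$. When $\omega_j\ge1$, we treat $u'_{j-1}=u_j$ as a single unknown. Put
\[
d_j=(1-t_j)\delta_j^-(u_j,u_j')+t_j\delta_j^+(u_j,u_j'),\qquad d_j'=V(u_j,d_j).
\]
To each unknown $y$ we assign a continuous function $G_y$:
\begin{align*}
G_{t_j}&=U(u_j,d_j)-u_j',\\
G_{u_j}&=2\omega_ju_j+d'_{j-1}+d_j-2\alpha&&\text{if }\omega_j\ge1,\\
G_{u_j}&=u_j-X(d_j,d'_{j-1}),\quad G_{u'_{j-1}}=u'_{j-1}-X(d'_{j-1},d_j)&&\text{if }\omega_j=0.
\end{align*}
In the last line the arguments of $X$ are truncated at $\alpha/3$.

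Send each coordinate $y$ to the point of its interval that is nearest to $y-G_y$. This is a continuous self-map of a product of compact intervals. It has a fixed point by the Schauder--Tychonoff theorem. At that point,
\begin{itemize}
\item $G_y=0$ if $y$ is interior to its interval;
\item $G_y\ge0$ if $y$ is the left endpoint;
\item $G_y\le0$ if $y$ is the right endpoint.
\end{itemize}
Condition (T) gives the opposite inequalities for $G_{t_j}$ at the endpoints. So every $G_{t_j}$ vanishes, and all the formal turns are admissible turns. Condition (P) now applies. It shows that no argument of $X$ is truncated and, in the same way, that all remaining $G_y$ vanish. Thus \eqref{eq.slide} and \eqref{eq.cross} hold, and the turns join into an orbit.

The pairs consisting of a concatenation and a common zero of the $G_y$ form a compact set. Each such pair gives an orbit in $M_b$. Hence these orbits, with their images under the symmetries of the table, fill a regular set $\Omega$.

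Recording the arc of each reflection is a continuous factor map from $\Omega$ to a subshift on two letters. After the last reflection of a turn, the number of further consecutive reflections on the same arc equals the type of the next passage. So any $n$ consecutive blocks can be read off from $nT+2$ consecutive letters, starting at the end of the preceding turn. The subshift therefore has at least $2^n$ words of length $nT+2$.
\end{proof}

For $\kappa>0$, condition (T) follows from triangle inequalities.

\begin{lemma}\label{lem.tri}
Suppose that
\begin{equation}\label{eq.tri}
|u-u'|<\kappa<u+u'<\kappa+2\alpha\qquad\text{for all }(u,u')\in I_j\times I_{j+1}.
\end{equation}
Then {\rm(T)} holds with $\delta_j^-=0$ and $\delta_j^+=u+u'-\kappa$. The admissible turns satisfy $\delta<2u$ and $\delta'<2u'$.
\end{lemma}

\begin{proof}
We have $U(u,0)=|\kappa-u|<u'$ by Lemma~\ref{lem.formal}(1), and $U(u,\delta_j^+)\ge u'$ by \eqref{eq.sum}. If $U(u,\delta)=u'$, then $\delta>0$ and $\delta,\delta'\le S<2\min\{u,u',\alpha\}$. Now apply Lemma~\ref{lem.formal}(2).
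\end{proof}

\section{Nonresonant corners}\label{sec.nonres}

In this section we prove Theorem~\ref{thm.exp}(1). The conditions to be checked, and the bounds in Lemmas~\ref{lem.depth} and~\ref{lem.cross}, are homogeneous in the angles. \emph{Throughout this section we measure angles and depths in units of $\alpha$}, so that $0<\kappa<2$.

\subsection{The range $0<\kappa<2/5$}\label{sub.1}
Let $k\ge2$ be the least integer with $3/(k(k+3))<\kappa$. Then $k\le1+\sqrt{3/\kappa}$. We also have $\kappa<2/(k+3)$. This is clear for $k=2$, and for $k\ge3$ it follows from
\[
\kappa\le\frac3{(k-1)(k+2)}<\frac2{k+3}.
\]
Take the blocks $(k)$ and $(k+1)$, and let $I_j=[l,r]=[\frac1{k+3},\frac1k]$ for all $j$. Then $r-l<\kappa<2l$, so \eqref{eq.tri} holds. If $u'=u=l$, then Lemma~\ref{lem.tri} gives
\[
2\omega_jl+\delta'+\delta\le2(k+1)l+4l=2.
\]
Thus (P) holds, and Proposition~\ref{pro.glue} applies with $T=m+k$.

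\subsection{The range $2/5\le\kappa\le1$}
Put
\[
(k,\lambda)=(2,\tfrac25)\ \text{ if }\tfrac25\le\kappa\le\tfrac79,\qquad
(k,\lambda)=(1,\tfrac13)\ \text{ if }\tfrac79<\kappa\le1.
\]
Take the blocks $(k,k)$ and $(k,k+1)$, so that the letter $k+1$ never occurs twice in a row. Let $r_j=1/\omega_j$. For a small $\eps>0$, let $l_j=\eps+l_j^0$, where
\[
l_j^0=\begin{cases}
\kappa/2&\text{if $\omega_j=k$ and both neighbors are $k$},\\
(1-\lambda)\kappa&\text{if $\omega_j=k$ and some neighbor is $k+1$},\\
\lambda\kappa&\text{if $\omega_j=k+1$}.
\end{cases}
\]
In each case $l_j^0<r_j$, and $l_j^0+l_{j+1}^0\ge\kappa$. We also have $1/k-\lambda\kappa<\kappa$, since $\kappa>5/14$ for $k=2$ and $\kappa>3/4$ for $k=1$. Finally $S\le2/k-\kappa\le2\kappa$ and $S<2$. So \eqref{eq.tri} holds, and Lemma~\ref{lem.depth} applies to all admissible turns.

Since $\beta$ increases in its second argument, (P) holds for small $\eps$ provided that the following three numbers are less than $2$:
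\begin{align*}
L_1&=2kl+2\beta(l,\tfrac1k),&l&=\kappa/2,\\
L_2&=2kl+\beta(l,\tfrac1k)+\beta(l,\tfrac1{k+1}),&l&=(1-\lambda)\kappa,\\
L_3&=2(k+1)l+2\beta(l,\tfrac1k),&l&=\lambda\kappa.
\end{align*}
In each occurrence of $\beta(l,r)$ we have $l+r\ge\kappa$, and hence
\[
\beta(l,r)=\max\Big\{\frac{l+r-\kappa}2,\ \frac{r^2-(\kappa-l)^2}{2\kappa}\Big\}.
\]
When $l$ is proportional to $\kappa$, both expressions are convex in $\kappa$. It therefore suffices to evaluate $L_1,L_2,L_3$ at the ends of the two ranges. The values are rational, and rounded upward they are
\[
\begin{array}{cc|ccc}
k&\kappa&L_1&L_2&L_3\\ \hline
2&2/5&1.325&1.348&1.441\\
2&7/9&1.683&1.977&1.909\\
1&7/9&1.870&1.758&1.978\\
1&1&1.750&1.862&1.889
\end{array}
\]
Thus Proposition~\ref{pro.glue} applies with $T=2m+3$.

\subsection{The range $1<\kappa<2$}
Here the true angle $\alpha$ is at most $\pi/3$, by \eqref{eq.kappa}. Put $k=2$ if $\kappa<3/2$, and $k=1$ otherwise. Then
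\[
\mu:=1+\frac1k-\kappa\in\Big(0,\frac12\Big].
\]
Take the blocks $(k,1)$ and $(k,0)$. To the first and second letter of either block attach, respectively, the intervals
\[
J_1=\Big[\frac1k-\frac{5\mu}9,\ \frac1k\Big],\qquad J_2=\Big[1-\frac{2\mu}5,\ 1+\frac\mu3\Big].
\]
Every turn has one angle $v_1\in J_1$ and one angle $v_2\in J_2$. Hence
\[
\frac{2\mu}{45}\le S\le\frac{4\mu}3\le\frac23,\qquad |v_1-v_2|\le1-\frac1k+\frac{8\mu}9<\kappa.
\]
The last inequality is equivalent to $17\mu/9<2/k$. So \eqref{eq.tri} holds and Lemma~\ref{lem.depth} applies. Let $e_1$ and $e_2$ be the depths at the ends with angles $v_1$ and $v_2$.

\smallskip
\emph{First letters.} Let $v_1$ be the left endpoint of $J_1$, so that $S\le7\mu/9$. For (P) it suffices to show that $e_1\le5k\mu/9$. If $k=2$, this follows from $e_1\le S$. If $k=1$, then $\kappa\ge3/2$ and $(v_2-v_1)/\kappa\le8/27$. Hence
\[
e_1\le\frac{7\mu}{18}\cdot\frac{35}{27}<\frac{5\mu}9.
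\]

\smallskip
\emph{Second letters.} If $v_2\ge1$, then $v_2\ge v_1$ and $e_2\le S/2\le2\mu/3$. If $v_2\le1$, then $S\le\mu$ and $(v_1-v_2)_+/\kappa\le1/5$, so $e_2\le3S/5$. In all cases
\[
e_2\le2\mu/3\le1/3.
\]
By Lemma~\ref{lem.cross}, the values of $X$ lie in $[1-\mu/3,1+\mu/3]\subset J_2$. This is (P) for the letter $0$.

If $v_2$ is the left endpoint of $J_2$, then $S\le3\mu/5$, so $e_2\le9\mu/25<2\mu/5$. This is (P) for the letter $1$. Thus Proposition~\ref{pro.glue} applies with $T=2m+1$.

\begin{proof}[Proof of Theorem~\ref{thm.exp}(1)]
Return to the usual units. Since $m\le1+\pi/(2\alpha)$, in each of the three ranges we have $T\le5+\pi/\alpha+\sqrt{3\alpha/\kappa}$.
\end{proof}

\section{Resonant and nearly resonant corners}\label{sec.res}

When $\kappa=0$, the inequalities \eqref{eq.tri} cannot hold. The term $\Phi$, which comes from the curvature of the arcs, then takes over the role of $\kappa$. In this section $m\ge3$, so that $\alpha\le\pi/4$. We put
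\[
\Lambda=\sum_{i=1}^{m-2}\frac1{\sin2i\alpha}.
\]

\subsection{Grazing turns}

\begin{lemma}\label{lem.graze}
There is an absolute constant $\eps_0>0$ with the following property. If $0\le\kappa\le u\le\eps_0/\Lambda$ and $|a|<u$, then the formal turn with entry data $u$ and $\delta=u-a$ is a turn. With $a'=u'-\delta'$, we have
\begin{gather*}
a'=\kappa+\Phi-a,\qquad \Phi=\Lambda(u^2-a^2)\big(1+O(u/\alpha)\big),\\
u'^2-u^2=a'^2-a^2+O(u^4/\alpha^2).
\end{gather*}
The implied constants are absolute.
\end{lemma}

\begin{proof}
For $1\le i\le m-2$ we have $2\alpha\le2i\alpha\le\pi-2\alpha$. Thus $\sin2i\alpha\ge\alpha$ and $\sum_i\sin^{-2}2i\alpha=O(\alpha^{-2})$. Also $\Lambda\ge1/(2\alpha)$, so $u\le2\eps_0\alpha$. Note that $D_1=\frac12(u^2-a^2)(1+O(u^2))$.

Suppose that $2(\delta_2+\dots+\delta_i)\le u$ and $D_1/2\le D_i\le2D_1$, where $i\le m-2$. Then
\[
x_i=a+2i\alpha-2(\delta_2+\dots+\delta_i)=2i\alpha+O(u).
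\]
For small $\eps_0$ no truncation occurs in the next step, and
\[
\delta_{i+1}=\frac{D_i}{\sin2i\alpha}\big(1+O(u/\alpha)\big),\qquad
D_{i+1}-D_i=-2(1-\cos\delta_{i+1})\cos u_{i+1}=O(\delta_{i+1}^2).
\]
Summing over the steps taken so far, we find that the sum of the interior depths is $O(\Lambda u^2)=O(\eps_0u)$, and that $D_{i+1}=D_1(1+O(u^2/\alpha^2))$. This closes the induction and gives the formula for $\Phi$.

The formula for $a'$ is \eqref{eq.sum}. In the last step $x_{m-1}=\pi-a'$, so
\[
\cos u'=\cos a'-D_{m-1}.
\]
Expanding the cosines gives the formula for $u'$. In particular $u'=O(u)$, so Lemma~\ref{lem.formal}(2) applies.
\end{proof}

\subsection{The limit map at a resonant corner}
For $K>0$, define a polynomial automorphism of the plane by
\begin{equation}\label{eq.H}
H(\xi,\eta)=(\xi+\eta',\eta'),\qquad \eta'=\eta-K\xi(1-\xi^2).
\end{equation}
Its orbits $(\xi_j,\eta_j)$ satisfy $\eta_j=\xi_j-\xi_{j-1}$ and
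\begin{equation}\label{eq.cubic}
\xi_{j+1}+\xi_{j-1}=2\xi_j-K\xi_j(1-\xi_j^2).
\end{equation}

\begin{lemma}\label{lem.cubic}
For every $K>0$, the map $H$ has a horseshoe in the open strip $|\xi|<1$.
\end{lemma}

\begin{proof}
The fixed points $p_\pm=(\pm1,0)$ are saddles with positive eigenvalues. Take an orbit on the stable branch of $p_+$ along which $\xi_j$ increases to $1$. Following it backward, we have $\eta_j\ge\eta_{j+1}>0$ as long as $0\le\xi_j<1$. Hence $\xi_j$ eventually becomes negative. So this branch, which is an analytic curve, passes from one side of the line $\xi=0$ to the other at some point $z$.

Equation \eqref{eq.cubic} is invariant under $(\xi_j)\mapsto(-\xi_{-j})$. In the coordinates $\xi$ and $\zeta=\eta-\frac K2\xi(1-\xi^2)$, this symmetry is the reflection $(\xi,\zeta)\mapsto(-\xi,\zeta)$. It carries $W^s(p_+)$ to $W^u(p_-)$.

We claim that these two curves cross topologically at $z$. If the stable branch near $z$ is a graph $\zeta=g(\xi)$, then its mirror image is $\zeta=g(-\xi)$. The odd analytic function $g(\xi)-g(-\xi)$ does not vanish identically, by Proposition~\ref{pro.ush}, so it changes sign. Otherwise the branch is a graph $\xi=g(\zeta)$ with $g$ changing sign, and it crosses its mirror image $\xi=-g(\zeta)$. This proves the claim.

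The map $H$ is odd. On the surface $(\bR^2\setminus\{0\})/\{\pm1\}$ the two saddles are identified, and the crossing becomes homoclinic. By Proposition~\ref{pro.BW}, after lifting to the plane, $H$ has a compact invariant set of positive entropy. By Proposition~\ref{pro.katok} it has a horseshoe. Passing to a smaller horseshoe, we may assume that it does not contain $p_\pm$.

Suppose that the maximum of $|\xi|$ on this horseshoe is at least $1$. At a point where it is attained, \eqref{eq.cubic} forces $\xi_{j-1}=\xi_j=\xi_{j+1}=\pm1$. This point is $p_\pm$, a contradiction.
\end{proof}

\begin{proposition}\label{pro.res}
If $\kappa=0$, then $h_{top}(F_b)>0$.
\end{proposition}

\begin{proof}
The angle $\alpha$ is fixed, and $N$ will be a large integer. Describe the entry data of a turn by $(\xi,\eta)$, where
\[
u=\frac\alpha N\Big(1+\frac\eta{2N}\Big),\qquad a=u-\delta=\xi u,\qquad|\xi|<1.
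\]
By Lemma~\ref{lem.graze},
\[
a'=-\xi u+O(u^2),\qquad u'=u-\Lambda u^2\xi(1-\xi^2)+O(u^3).
\]
Both $a'/u$ and $u'/u$ are analytic in $(u,\xi)$ up to and including $u=0$. Indeed, the interior angles tend to the numbers $2i\alpha\in(0,\pi)$, so $\Phi/u^2$ and $D_{m-1}/u^2$ are analytic. The last step has the form $1-\cos u'=u^2(\frac12+O(u))$ with analytic right-hand side.

Follow the turn by a passage of type $N-1$. By \eqref{eq.slide}, the next turn has entry angle $u'$, and its value of $a$ is $2Nu'-2\alpha-a'$. Its coordinates $(\xi',\eta')=H_N(\xi,\eta)$ are therefore
\begin{align*}
\eta'&=\eta+\frac{2N^2}\alpha(u'-u)=\eta-2\alpha\Lambda\,\xi(1-\xi^2)+O(1/N),\\
\xi'&=\frac{\alpha\eta'/N-a'}{u'}=\xi+\eta'+O(1/N).
\end{align*}
These expressions are analytic in $(\xi,\eta,1/N)$. So $H_N$ converges, in $C^1$ on compact subsets of the strip, to the map \eqref{eq.H} with $K=2\alpha\Lambda$.

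By Lemma~\ref{lem.cubic}, for large $N$ the map $H_N$ has a horseshoe in the strip. Its orbits are billiard orbits, by Lemma~\ref{lem.graze} and \eqref{eq.slide}. On it, $H_N$ represents $F_b^{m+N-2}$ followed by a fixed symmetry of the table. This symmetry is an involution commuting with $F_b$, so $H_N^2$ represents $F_b^{2(m+N-2)}$. Hence $F_b$ has a regular set of positive entropy.
\end{proof}

\subsection{Thin tables near resonance}
The bound in Theorem~\ref{thm.exp}(1) degenerates as $\kappa\to0$. The following estimate replaces it for thin tables.

\begin{proposition}\label{pro.thin}
If $\alpha$ is sufficiently small and $0\le\kappa\le\alpha^3$, then $h_{top}(F_b)\ge\frac13\alpha\log2$.
\end{proposition}

\begin{proof}
Let $k=\lceil1/\alpha\rceil$. Take the blocks $(k)$ and $(k+1)$, and let $I_j=I=[\frac\alpha{k+3},\frac\alpha k]$. As $\alpha\to0$, we have $u\sim\alpha^2$ and $u'^2-u^2=O(\alpha^5)$ for $u,u'\in I$. Moreover $\Lambda\asymp\alpha^{-1}\log(1/\alpha)$. So Lemma~\ref{lem.graze} applies to all $u\in I$.

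Let $\delta^-=u/2$ and $\delta^+=3u/2$, which corresponds to $|a|\le u/2$. In this range all formal turns are turns, and
\[
\kappa+\Phi\asymp\alpha^3\log(1/\alpha)=o(u),\qquad
U^2-u^2=(\kappa+\Phi)(\kappa+\Phi-2a)+O(\alpha^6).
\]
Hence $U^2-u^2$ is negative at $\delta^-$ and positive at $\delta^+$, in both cases of order $\alpha^5\log(1/\alpha)$. Thus $U(u,\delta^-)<u'<U(u,\delta^+)$ for all $u'\in I$, which proves (T).

The admissible turns satisfy $\delta\le3u/2$ and $\delta'=u'-a'\le2u'$. So (P) holds exactly as in \S\ref{sub.1}. Proposition~\ref{pro.glue} applies with $T=m+k\le3/\alpha$.
\end{proof}

\section{Horseshoes and topological entropy}\label{sec.final}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $b\in(0,2)$. By Theorem~\ref{thm.exp}(1) if $\kappa>0$, and by Proposition~\ref{pro.res} if $\kappa=0$, the map $F_b$ has a regular set of positive entropy. By Proposition~\ref{pro.katok}, it has a horseshoe in $M_b$.

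This horseshoe persists for nearby parameters. Hence $h_{top}(F_b)$ is bounded below by a positive constant on each compact subinterval of $(0,2)$. It remains to consider the two ends.

For $b\le1$ we have $\alpha\ge\pi/3$, $m=2$ and $\kappa=2\arcsin(b/2)\ge b$. Theorem~\ref{thm.exp}(1) gives
\[
h_{top}(F_b)\ge\frac{\log2}{8+\sqrt{3\pi/(2b)}}\ge c\sqrt b.
\]
For $b$ near $2$ we have $\alpha\ge2\sin(\alpha/2)=\sqrt{2-b}$. Theorem~\ref{thm.exp}(1) for $\kappa\ge\alpha^3$, and Proposition~\ref{pro.thin} for $\kappa\le\alpha^3$, give $h_{top}(F_b)\ge c\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exp}(2)]
We bound the Lyapunov exponents on a regular set. Split each orbit into maximal strings of consecutive reflections on one arc. Their lengths are bounded on the set. Using the rotation of the table by $\pi$, place each string on the right arc, and take the center of that arc as the origin.

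Consider a string of $N$ reflections, with signed angle $\theta$ from the normal. Let $x$ be the direction of the chord entering it, and let $y=\sin\theta$ be the signed distance of that chord from the origin. Each reflection preserves $y$ and adds $\pi+2\theta$ to the direction. So the next string, of length $N'$, has the coordinates
\begin{equation}\label{eq.xy}
x'=x+2N\theta+(N+1)\pi,\qquad y'=y-b\sin x'.
\end{equation}
The reflection points are spaced by $\pi-2|\theta|$, and the string is maximal. Hence $(N+1)(\pi-2|\theta|)\ge2\alpha\ge\pi/2$, which gives $1/\cos\theta\le4N$.

Put $\rho=(1-y^2+b)^{1/2}$, and use the norm $|dx|+|dy|/(\rho\sqrt b)$. Note that $\max\{\cos\theta,\sqrt b\}\le\rho\le\cos\theta+\sqrt b$. The derivative of \eqref{eq.xy} can be taken in three steps.
\begin{itemize}
\item The shear $dx'=dx+(2N/\cos\theta)\,dy$ multiplies the norm by at most
\[
1+\frac{2N\rho\sqrt b}{\cos\theta}\le1+2N\sqrt b+8N^2b\le e^{4N\sqrt b}.
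\]
\item The shear $dy'=dy-b\cos x'\,dx'$ multiplies it by at most $1+\sqrt b/\rho\le e^{4N\sqrt b}$.
\item Since $|\rho^2-\rho'^2|\le2b$, replacing $\rho$ by $\rho'$ multiplies it by at most $1+b/\rho'^2\le1+\sqrt b/\rho'\le e^{4N'\sqrt b}$.
\end{itemize}
So the Lyapunov exponents, per reflection, are at most $12\sqrt b$. Ruelle's inequality \cite{Rue78} and the variational principle complete the proof.
\end{proof}

\end{document}
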